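\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\B}{\dot B^1_{\infty,1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}

\title{\bf Global stability of the incompressible porous medium equation in the endpoint space $\B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the stratification $e_s(x)=-x_2$ of the incompressible porous medium equation on $\R^2$ is globally stable under perturbations that are small only in the scale-invariant space $\B$. No integrability or spatial decay is assumed. If such a perturbation also belongs to $H^s$, $s>2$, then it stays bounded in $H^s$ and tends to zero in $H^s$, however large its $H^s$ norm is. The smallness threshold does not depend on $s$. The hypothesis is optimal in the Besov scale: smallness in a Besov space that does not embed into $B^1_{\infty,1}$ does not keep the gradient small. The proof combines a one-dimensional Schauder estimate along mollified level curves of the density with an exact conservation law, which removes a logarithmic divergence in time.
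\end{abstract}

\tableofcontents

\section{Introduction}

A density $\rho$ carried by a Darcy flow $u=(u^1,u^2)$ with pressure $p$ obeys the incompressible porous medium (IPM) system
\begin{equation}\label{ipm}
\p_t\rho+u\cdot\nabla\rho=0,\qquad u=-\nabla p-(0,\rho),\qquad \nabla\cdot u=0 .
\end{equation}
The profile $e_s(x)=-x_2$, $x\in\R^2$, is an equilibrium with the lighter fluid on top. With $\cR_j=\p_j(-\Delta)^{-1/2}$, the equation for $\theta=\rho-e_s$ is
\begin{equation}\label{eq}
\p_t\theta+u\cdot\nabla\theta=u^2,\qquad u=\cT\theta:=(-\cR_1\cR_2\theta,\ \cR_1^2\theta).
\end{equation}
It is invariant under $\theta\mapsto\lambda\theta(t,x/\lambda)$, so the critical norms are those that scale like $\|\nabla\theta\|_{L^\infty}$. We determine the weakest Besov norm in which smallness of $\theta_0$ guarantees stability.

\subsection{Known results}

The local theory of \eqref{ipm} goes back to C\'ordoba, Gancedo and Orive \cite{CGO}. Stability of $e_s$ on $\R^2$ was first obtained by Elgindi \cite{E}, for data small in $H^{20}\cap W^{4,1}$. Bianchini, Crin-Barat and Paicu \cite{BCP} and Jo and Kim \cite{JK} lowered the requirement to smallness in Sobolev spaces of order greater than $3$. Horizontally periodic domains are treated in \cite{CCL,P,BJPW,BMN}; the last two papers allow general decreasing profiles.

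Two recent papers reach the Sobolev threshold on $\R^2$. Li and Li \cite{LL} show that for $s>2$ and $\|\theta_0\|_{H^s}\le\ep_s$ the solution is global, is bounded in $H^s$, and converges to zero in $H^s$. Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} prove global well-posedness for $\theta_0\in\dot B^1_{2,1}\cap\dot B^2_{2,1}$ with $\|\theta_0\|_{\dot B^2_{2,1}}$ small. They also obtain a uniform $H^s$ bound when $\theta_0\in H^s$ and $\|\theta_0\|_{\dot B^2_{2,1}}\le\delta_s$. As far as we know, theirs is the weakest smallness condition available so far. All these results need at least two derivatives of $\theta_0$ to be small in an $L^2$ sense.

In the other direction, Kiselev and Yao \cite{KY} found instability below $H^2$ in a channel. Bianchini, C\'ordoba and Mart\'inez-Zoroa \cite{BCM} proved that \eqref{eq} is strongly ill-posed in $H^2$, and Xie and Yu \cite{XY} proved mild ill-posedness in $W^{1,\infty}$.

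\subsection{Main theorems}

Fix a smooth radial $\varphi\ge0$, supported in $\{\frac12\le|\xi|\le2\}$, with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for $\xi\neq0$. Put $\Delta_j=\varphi(2^{-j}D)$, and write $\|\cdot\|_p$ for the $L^p$ norm. The space $\B$ consists of the Lipschitz functions $f$ such that
\[
\|f\|_{\B}:=\sum_{j\in\mathbb Z}2^j\|\Delta_jf\|_\infty<\infty,\qquad \nabla f=\sum_j\nabla\Delta_jf .
\]
The second condition excludes nonzero linear functions. For $\theta\in\B$ the field $\cT\theta$ is defined only up to a constant vector. We fix the constant by working in the frame of one fluid particle:
\begin{equation}\label{frame}
u(t,x)=\sum_j\big(\Delta_j\cT\theta(t,x)-\Delta_j\cT\theta(t,0)\big).
\end{equation}
With this velocity, $\rho=e_s+\theta$ still solves \eqref{ipm}. A solution in $L^2$, with the usual meaning of $\cT$, is put in this form by passing to $\theta(t,x+X(t))-X_2(t)$, where $X$ is the trajectory starting at the origin.

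\begin{Theorem}\label{T1}
There are absolute constants $\ep_*,C>0$ with the following property. If $\theta_0\in\B$ and $\|\theta_0\|_{\B}\le\ep_*$, then \eqref{eq}, with $u$ given by \eqref{frame}, has a global solution $\theta\in C^1([0,\infty)\times\R^2)$ such that, for all $t\geq 0$,
\begin{equation}\label{main}
\|\theta(t)\|_{\B}+(1+t)^{\frac12}\big(\|\p_1\theta(t)\|_\infty+\|\nabla u(t)\|_\infty\big)+(1+t)\|\nabla u^2(t)\|_\infty\le C\|\theta_0\|_{\B}.
\end{equation}
It is unique among $C^1$ solutions that are bounded in $\B$ on bounded time intervals.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $\theta_0\in L^2$ and $\|\theta_0\|_{\B}\le\ep_*$. Then \eqref{eq} has a unique solution in $C([0,\infty);L^2\cap\B)$. It satisfies \eqref{main}, and $\|\theta(t)\|_{\B}\to0$ as $t\to\infty$.

If moreover $\theta_0\in H^s$ for some $s>2$, then $\theta\in C([0,\infty);H^s)$,
\begin{equation}\label{Hs}
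\sup_{t\ge0}\|\theta(t)\|_{H^s}^2+\int_0^\infty\|\cR_1\theta(t)\|_{H^s}^2\,dt\le K_s\big(\|\theta_0\|_{\dot B^2_{2,1}}\big)\,\|\theta_0\|_{H^s}^2 ,
\end{equation}
and $\|\theta(t)\|_{H^s}\to0$. Here $K_s$ is a nondecreasing function that depends only on $s$.
\end{Theorem}

\begin{Theorem}\label{T3}
There are $c_0>0$ and Schwartz functions $\theta_0^n$, with $\|\theta^n_0\|_{\B}\le\ep_*$, whose solutions satisfy $\|\p_2\theta^n(1)\|_\infty\ge c_0$, although $\theta_0^n\to0$ in $W^{1,\infty}$ and in every $B^s_{p,q}$, $1\le p,q\le\infty$, with
\[
s<1+\tfrac2p,\qquad\text{or}\qquad s=1+\tfrac2p\ \text{ and }\ q>1 .
\]
\end{Theorem}

These statements compare with earlier work as follows.
\begin{itemize}
\item Since $H^s\hookrightarrow\dot B^2_{2,1}$ for $s>2$, and $\|\cdot\|_{\B}\le C\|\cdot\|_{\dot B^2_{2,1}}$, Theorem \ref{T2} contains the main theorem of \cite{LL} and the $H^s$ bound of \cite{BCSW}. Its hypothesis is strictly weaker. For instance, let $\phi\neq0$ be a Schwartz function with compact spectrum. For small fixed $\ep$, the data $\ep\lambda^{-1}\sin(\lambda x_1)\phi(x)$ are admissible for all large $\lambda$, while their $\dot B^2_{2,1}$ and $H^s$ norms are of order $\ep\lambda$ and $\ep\lambda^{s-1}$.

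\item Theorem \ref{T1} covers all small perturbations in $C^{1,\alpha}$, $\alpha>0$, and in $\dot B^{1+2/p}_{p,1}$, $p\le\infty$. They may be periodic, or have no decay or structure at infinity. The rates in \eqref{main} cannot be improved: up to the change of frame, $\ep e^{-t\xi_1^2}\cos(\xi\cdot x)$ with $|\xi|=1$ is an exact solution, and one may take $\xi_1^2=1/t$ for any given $t\ge2$.

\item Every space $B^s_{p,q}$ not listed in Theorem \ref{T3} embeds into $\B$. Theorems \ref{T1} and \ref{T3} therefore decide, for each Besov space, whether small data keep a small gradient. Theorem \ref{T3} is included to mark this boundary. Its mechanism is that of Elgindi and Masmoudi \cite{EM}, and the $W^{1,\infty}$ case is due to \cite{XY}.
\end{itemize}
We do not treat profiles far from $e_s$, and we do not claim that $K_s$ is bounded.

\subsection{Difficulties and strategy of the proof}

The proof in \cite{BCSW} rests on the bound $\nabla u^2\in L^1_tL^\infty_x$, which comes from Bernstein's inequality in the thin region $|\xi_1|\ll|\xi|$. The proof in \cite{LL} rests on the square integrability in time of the dissipation. For data measured in $L^\infty$, the optimal rates \eqref{main} miss both properties by a logarithm. Each nonlinear term has size $\ep^2/(1+t)$, and a direct integration in time fails.

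We estimate a dyadic block at time $t$ by cutting $[0,t]$ at a time $t_1\approx\eta t$, where $\eta$ is a small absolute constant. On $[t_1,t]$ the logarithm is only $\log(1/\eta)$. There we restrict a narrow frequency piece of $\theta$ to the level curves of a mollified density. The restriction solves a one-dimensional heat equation with drift, and a Schauder estimate reduces matters to a horizontal average of $\theta(t_1)$ over a length of order $\sqrt t$.

On $[0,t_1]$ we use no damping. The vertical integral of a function of the density satisfies an exact one-dimensional conservation law. For a suitable choice of this function, the flux relative to a level curve decays like $(1+r)^{-1/2}$ at time $r$. It therefore changes the long horizontal average only by a relative amount $\sqrt{t_1/t}\approx\sqrt\eta$.

The idea of following level sets of the density appears in both \cite{LL} and \cite{BCSW}, and the transport identity for $1-\p_2\theta$ that we use is the one behind the weight of \cite{LL}. Our proof of the Schauder estimate follows the method of freezing along the flow, as in \cite{CMP,HWZ}. The summation over scales uses frequency envelopes \cite{T}.

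\section{The scale-adapted norm $A$}

\subsection{Construction of $A$}

In this section and the next, $\theta$ is a \emph{smooth solution} of \eqref{eq} on $[0,T]$, which means $\theta\in C^1([0,T];H^m)$ for all $m$. We use the standard local theory (see \cite{CGO} and \cite[Section 4]{LL}): a datum in $H^\infty=\bigcap_mH^m$ has a unique smooth solution, which can be continued as long as $\|\nabla\theta\|_\infty+\|\nabla u\|_\infty$ stays bounded. Constants $C$ without a subscript are absolute. Set
\[
\tau_t=(1+t)^{1/2},\qquad S=\sum_{k\le0}\Delta_k,\qquad \bar\theta=S\theta,\qquad\bar u=Su .
\]

At time $t$ and unit frequency, the linear flow smooths over the horizontal length $\tau_t$. Accordingly, for $\tau\ge1$ we define
\[
[g]_\tau=\sup_{x,\,y\ne0}\frac{|g(x+y)-g(x)|}{(|y_1|/\tau+|y_2|)^{1/2}},\qquad
|g|_\tau=\|g\|_\infty+[g]_\tau,\qquad
N_\tau(g)=\sum_{n=0}^2\tau^n|\p_1^ng|_\tau .
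\]
The same notation is used for functions of $x_1$ alone. The norm $|\cdot|_\tau$ is submultiplicative and translation invariant. Put
\[
a_j=\sup_{0\le t\le T}2^jN_{\tau_t}\big((\Delta_j\theta)(t,2^{-j}\,\cdot)\big),\qquad
A=A(T)=\sum_ja_j,\qquad d_j=2^j\|\Delta_j\theta_0\|_\infty .
\]
We also need the fixed-time quantities
\[
\Theta_j(t)=\sum_{n=0}^2\tau_t^n2^{(1-n)j}\|\p_1^n\Delta_j\theta(t)\|_\infty\le a_j,\qquad \Theta(t)=\sum_j\Theta_j(t),
\]
and the envelopes
\[
a_j^*=\sum_k2^{-|k-j|/2}a_k\le A,\qquad d_j^*=\sum_k2^{-|k-j|/2}d_k,\qquad \widetilde d_j=\sum_k2^{-|k-j|/4}d_k .
\]
Replacing $\theta$ by the solution $2^j\theta(t,2^{-j}x)$ shifts all these sequences by $j$. It will thus be enough to estimate $a_0$.

By Bernstein's inequality, $a_j\le C_{T,\theta}\min(4^j,2^{-j})$. Hence $A(T)$ is finite and continuous in $T$. Likewise $A(0)\le C\|\theta_0\|_{\B}$.

\subsection{Estimates for $A$}

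The key estimate of the paper is the following.

\begin{Proposition}\label{P}
There is an absolute constant $\ep_0>0$ such that $A(T)\le\ep_0$ implies $a_j\le C\widetilde d_j$ for all $j\in\mathbb Z$.
\end{Proposition}

\subsubsection{Elementary estimates and commutators}

Let $q$ be smooth away from the origin and homogeneous of degree $m$. On the range of $\Delta_k$, the operator $q(D)$ is a convolution with a kernel of $L^1$ norm $O(2^{mk})$. So, for $n=0,1,2$ and $\tau=\tau_t$,
\begin{equation}\label{basic}
\begin{aligned}
\|\p_1^nq(D)\Delta_k\theta(t)\|_\infty&\le C_q\tau^{-n}2^{(n+m-1)k}\Theta_k(t),\\
[\p_1^nq(D)\Delta_k\theta(t)]_\tau&\le C_q\tau^{-n}2^{(n+m-1/2)k}a_k .
\end{aligned}
\end{equation}
This applies to $u^1=-\p_1\p_2(-\Delta)^{-1}\theta$ with $n=1$, and to $u^2=\p_1^2(-\Delta)^{-1}\theta$ with $n=2$. Summing over $k$, we get
\begin{equation}\label{lip}
\|\p_2\theta\|_\infty+\tau\|\p_1\theta\|_\infty+\tau\|\nabla u^1\|_\infty+\tau^2\|\nabla u^2\|_\infty\le C\Theta(t)\le CA .
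\end{equation}
The same bound holds for all partial sums of the dyadic decompositions of $\theta$ and $u$. Note that $\p_1u^1=-\p_2u^2$. Summing only over $k\le0$ gives
\begin{equation}\label{low}
\tau^n|\p_1^n\p_2^m\bar\theta|_\tau\le CA\qquad(1\le n+m\le2).
\end{equation}
From now on $\ep_0$ is small enough that $\|\p_2\theta\|_\infty\le\frac12$ and $|\p_2\bar\theta|_\tau\le\frac12$ whenever $A\le\ep_0$.

\begin{Lemma}\label{Lcom}
Let $\chi\in C_c^\infty$ be supported in $\{|\xi|\le2\}$, and set
\[
\cC_\chi=\chi(D)(u\cdot\nabla\theta)-\bar u\cdot\nabla\chi(D)\theta .
\]
Then $|\cC_\chi(t)|_{\tau_t}\le C_\chi A^2/(1+t)$. If $\chi$ is supported in $\{\frac12\le|\xi|\le2\}$, then $A^2$ may be replaced by $Aa_0^*$. The constant depends only on $\int(1+|y|)|K(y)|\,dy$, where $K$ is the kernel of $\chi(D)$.
\end{Lemma}

\begin{proof}
Write $\tau=\tau_t$ and
\[
\cC_\chi=\sum_{k\ge1}\sum_l\chi(D)(\Delta_ku\cdot\nabla\Delta_l\theta)+\sum_{k\le0}\sum_l[\chi(D),\Delta_ku\cdot\nabla]\Delta_l\theta .
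\]
In the first sum only $l\le k+3$ contributes. For these indices, \eqref{basic} and the inequality $[fg]_\tau\le[f]_\tau\|g\|_\infty+\|f\|_\infty[g]_\tau$ give
\[
|\Delta_ku\cdot\nabla\Delta_l\theta|_\tau\le C\tau^{-2}2^{-k/2}a_ka_l .
\]
The first sum is therefore at most $C_\chi\tau^{-2}Aa_0^*$.

In the second sum only $l\le3$ contributes. Each term equals
\[
\int K(y)\big(\Delta_ku(x-y)-\Delta_ku(x)\big)\cdot\nabla\Delta_l\theta(x-y)\,dy ,
\]
so its norm is at most $C_\chi\sum_{i=1}^2|\nabla\Delta_ku^i|_\tau|\p_i\Delta_l\theta|_\tau\le C_\chi\tau^{-2}a_ka_l$. This proves the first claim. If $\chi$ is supported in the annulus, the terms with $k,l\le-4$ vanish. The others add up to at most $C_\chi\tau^{-2}Aa_0^*$.
\end{proof}

\subsubsection{The heat equation with drift}

\begin{Lemma}\label{Lheat}
Let $\frac14\le\kappa\le4$, $0<\eta\le\frac12$, $0\le t_1\le t$, $\tau=\tau_t$, and $1+t_1\ge\eta\tau^2$. Let $f,b,G$ be bounded together with their $x_1$-derivatives, with $b$ real, and suppose that
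\[
\p_rf+b\,\p_1f-\kappa\p_1^2f=G\qquad\text{on }[t_1,t]\times\R .
\]
Then, with suprema over $r\in[t_1,t]$,
\[
\begin{aligned}
N_\tau(f(t))\le{}&CN_\tau\big(e^{\kappa(t-t_1)\p_1^2}f(t_1)\big)+C\log\frac1\eta\,\sup_r(1+r)|G(r)|_{\tau_r}\\
&+C\tau^3\sup_r\|\p_1b(r)\|_\infty\|\p_1f(r)\|_\infty .
\end{aligned}
\]
\end{Lemma}

\begin{proof}
Let $(P_k)_{k\ge0}$ be an inhomogeneous Littlewood--Paley decomposition on $\R$, with $P_k$ at frequency $2^k/\tau$. Then $N_\tau(f)\approx\sup_k2^{5k/2}\|P_kf\|_\infty$. The kernel $K_r$ of $M_r=P_ke^{\kappa(t-r)\p_1^2}$ satisfies
\[
\|K_r\|_1+2^k\tau^{-1}\|yK_r\|_1\le Ce^{-c4^k(t-r)/\tau^2}.
\]
Along a trajectory $\dot X=b(r,X)$ we have
\[
\frac d{dr}(M_rf)(r,X(r))=\big(M_rG-[M_r,b]\p_1f\big)(r,X(r)).
\]
Since $X(t)$ is arbitrary, it follows that
\[
\begin{aligned}
\|P_kf(t)\|_\infty\le{}&\|M_{t_1}f(t_1)\|_\infty\\
&+C\int_{t_1}^te^{-c4^k(t-r)/\tau^2}\Big(2^{-k/2}|G(r)|_\tau\,\mathbf 1_{I}+\|G(r)\|_\infty\mathbf 1_{I^c}+2^{-k}\tau\|\p_1b\|_\infty\|\p_1f\|_\infty\Big)dr ,
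\end{aligned}
\]
where $I=\{r:1+r\ge\tau^2/2\}$. Multiply by $2^{5k/2}$. The exponential has integral at most $C\tau^24^{-k}$. This handles the drift term, and also the term on $I$, where $\tau_r\approx\tau$. Outside $I$ we have $t-r\ge\tau^2/2$, so the exponential absorbs $2^{5k/2}$. There we use $\int_{t_1}^t(1+r)^{-1}dr\le\log(1/\eta)$.
\end{proof}

\subsubsection{Horizontal averages and level sets of the density}

The next lemma is the one that removes the logarithm. We write $*_1$ for convolution in $x_1$.

\begin{Lemma}\label{Lav}
Assume $A\le\ep_0$. Let $\Gamma$ be the centred Gaussian density on $\R$ with variance $\ell^2$. Then for $0\le t_1\le T$,
\[
\|\Gamma*_1\Delta_0\theta(t_1)\|_\infty\le Cd_0^*+C\Big(\frac{\tau_{t_1}}\ell+A+A\frac\ell{\tau_{t_1}}\Big)a_0^* .
\]
\end{Lemma}

\begin{proof}
Fix an even, nonnegative, nonzero $\phi\in C_c^\infty(-\frac14,\frac14)$, and let $F=\phi''$. Each of $F,F',F''$ integrates to zero against affine functions. Define
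\[
V(x)=\int F'(y)\,\theta(t_1,x_1,x_2+y)\,dy=\mu(D_2)\theta(t_1),\qquad
\mu(\xi_2)=(-i\xi_2)^3\int\phi(y)\cos(y\xi_2)\,dy .
\]
The functions $\xi_1$ and $\mu(\xi_2)$ have no common zero on the support of $\varphi$. Hence $\varphi=i\xi_1q_1+\mu q_2$, with $q_1,q_2$ smooth and supported in the same annulus. Consequently
\begin{equation}\label{reduce}
\|\Gamma*_1\Delta_0\theta(t_1)\|_\infty\le C\ell^{-1}a_0^*+C\|\Gamma*_1V\|_\infty .
\end{equation}
We now bound $\Gamma*_1V$ at an arbitrary point $x^0$.

\smallskip
\emph{Step 1: a conservation law.} Let $\zeta=x_2-\theta-z$, with the constant $z$ chosen so that $\zeta(t_1,x^0)=0$. The function $\zeta$ is transported by $u$, and $\frac12\le\p_2\zeta\le\frac32$. Its zero set at time $r$ is a graph $x_2=h(r,x_1)$, and $|\p_1h|\le CA/\tau_r$ by \eqref{lip}. Define functions of $(r,x_1)$ by
\[
b=u^1(r,x_1,h),\qquad Q=\int F(\zeta)\,dx_2,\qquad P=\int F(\zeta)(u^1-b)\,dx_2 .
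\]
Integrating $\p_rF(\zeta)+\nabla\cdot(uF(\zeta))=0$ in $x_2$, we find
\begin{equation}\label{cons}
\p_rQ+\p_1(bQ)=-\p_1P .
\end{equation}
Next, $(\p_r+u\cdot\nabla)\p_2\zeta=(\p_2\zeta)\,\p_1u^1+\p_2u^1\,\p_1\theta$. On the graph we have $\p_1\theta=(\p_2\zeta)\p_1h$, so the right-hand side equals $(\p_2\zeta)\p_1b$. The graph moves with the flow. Therefore
\begin{equation}\label{J}
J:=\frac1{\p_2\zeta}\Big|_{x_2=h}\in\big[\tfrac23,2\big]\qquad\text{satisfies}\qquad \p_rJ+\p_1(bJ)=0 .
\end{equation}

\emph{Step 2: bounds for $Q$ and $P$.} For any $g$ and $|y|\le1$, Taylor's formula applied to $Sg$ gives
\begin{equation}\label{taylor}
|g(x_1,x_2+y)-g(x)-y\,\p_2Sg(x)|\le C\sum_k\min(1,4^k)\|\Delta_kg\|_\infty .
\end{equation}
So, for fixed $(r,x_1)$ and $|y|\le1$, we may write
\[
\theta(r,x_1,h+y)-\theta(r,x_1,h)=\sigma y+e(y),\qquad u^1(r,x_1,h+y)-b=\widetilde\sigma y+\widetilde e(y),
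\]
where $|\sigma|\le\frac12$ and, by \eqref{basic},
\[
|\sigma|+\tau_r|\widetilde\sigma|\le CA,\qquad |e|+\tau_r|\widetilde e|\le Ca_0^* .
\]
At $r=0$ we also have $|e|\le Cd_0^*$.

At height $h+y$ we have $\zeta=(1-\sigma)y-e(y)$. Both $F(\zeta)$ and $F((1-\sigma)y)$ vanish for $|y|\ge\frac12$. They differ by at most $C|e|$, and the second one integrates to zero against $1$ and $y$. It follows that
\begin{equation}\label{QP}
|Q(0,x_1)|\le Cd_0^*,\qquad |P(r,x_1)|\le Ca_0^*/\tau_r .
\end{equation}
At time $t_1$ we expand one order further:
\[
Q(t_1,x_1)=-\int F'(y)e(y)\,dy+O(Aa_0^*)=-V\big(x_1,h(t_1,x_1)\big)+O(Aa_0^*).
\]
Also $\p_2V=-\int F''(y)\theta(t_1,x_1,x_2+y)\,dy$ is $O(a_0^*)$, by \eqref{taylor}. Since $h(t_1,x_1^0)=x_2^0$, we conclude that
\begin{equation}\label{link}
|Q(t_1,x_1)+V(x_1,x_2^0)|\le CAa_0^*\Big(1+\frac{|x_1-x_1^0|}{\tau_{t_1}}\Big).
\end{equation}

\emph{Step 3: duality.} Let $g$ solve $\p_rg+b\,\p_1g=0$ on $[0,t_1]$, with $g(t_1,x_1)=\Gamma(x_1^0-x_1)$. Transport on the line preserves total variation, so $\|\p_1g(r)\|_1\le C/\ell$. By \eqref{J}, $\int|g|J\,dx_1$ is constant, so $\|g(0)\|_1\le3$. By \eqref{cons},
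\[
\frac d{dr}\int Qg\,dx_1=\int P\,\p_1g\,dx_1 .
\]
With \eqref{QP}, this yields
\[
\Big|\int Q(t_1)g(t_1)\,dx_1\Big|\le Cd_0^*+\frac{Ca_0^*}\ell\int_0^{t_1}\frac{dr}{\tau_r}\le Cd_0^*+C\frac{\tau_{t_1}}\ell a_0^* .
\]
Finally, integrate \eqref{link} against $g(t_1)$ and insert the result into \eqref{reduce}.
\end{proof}

\subsubsection{The proof of Proposition \ref{P}}

\begin{proof}
Let $0<\delta\le\frac1{16}$ be a constant to be chosen, and put $\eta=\delta^6$. Constants written $C$ do not depend on $\delta$.

\paragraph{Localization in frequency.}
Take $\chi\in C_c^\infty([-1,1]^2)$ with $\sum_{\nu\in\mathbb Z^2}\chi(\xi-\nu)=1$, and set $\chi_\nu(\xi)=\varphi(\xi)\chi(\xi/\delta-\nu)$. At most $C\delta^{-2}$ of these symbols are nonzero. Fix one of them, and let
\[
w=\chi_\nu(D)\theta,\qquad W_\nu=\sup_{t\le T}N_{\tau_t}(w(t)).
\]
The kernel of $\chi(D/\delta-\nu)$ has $L^1$ norm independent of $\delta$ and $\nu$. Thus $W_\nu\le Ca_0$, and clearly $a_0\le\sum_\nu W_\nu$.

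Pick $\xi_\nu$ in the support of $\chi_\nu$, and let $\kappa=|\xi_\nu|^{-2}\in[\frac14,4]$. Multiply $|\xi|^{-2}-\kappa$ by a fixed cutoff function of $(\xi-\xi_\nu)/\delta$ that equals one on this support. In the variable $(\xi-\xi_\nu)/\delta$, the product is $O(\delta)$ in every $C^m$. Hence
\begin{equation}\label{narrow}
\cR_1^2w=\kappa\p_1^2w+k_\nu*\p_1^2w,\qquad\|k_\nu\|_1\le C\delta .
\end{equation}

\paragraph{Restriction to level curves.}
For $z\in\R$, define $\gamma(r,x_1)$ by $\gamma-\bar\theta(r,x_1,\gamma)=z$. At each time, these graphs foliate the plane. They are the integral curves of
\[
L=\p_1+\beta\p_2,\qquad\beta=\frac{\p_1\bar\theta}{1-\p_2\bar\theta}.
\]
By \eqref{low}, $\tau_r|\beta|_{\tau_r}+\tau_r^2|L\beta|_{\tau_r}\le CA$. In particular, restriction to a curve is bounded for the norm $|\cdot|_{\tau_r}$. We have
\[
L^2w=\p_1^2w+\mathcal E,\qquad \mathcal E=2\beta\,\p_1\p_2w+\beta^2\p_2^2w+(L\beta)\p_2w .
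\]
Since $w$ has spectrum in $\{|\xi|\le2\}$, a factor $\p_2$ costs only a constant, and
\begin{equation}\label{E}
|\mathcal E(r)|_{\tau_r}\le\frac{CAa_0}{1+r}.
\end{equation}

Let $\cC_S$ and $\cC_\nu$ be the commutators of Lemma \ref{Lcom} for $S$ and $\chi_\nu(D)$. Then
\[
(\p_r+\bar u\cdot\nabla)\bar\theta=\bar u^2-\cC_S,\qquad(\p_r+\bar u\cdot\nabla)w=\cR_1^2w-\cC_\nu .
\]
The first equation shows that, on the curve,
\[
\p_r\gamma+\bar u^1\p_1\gamma=\bar u^2-\frac{\cC_S}{1-\p_2\bar\theta}.
\]
Set $f(r,x_1)=w(r,x_1,\gamma)$ and $b(r,x_1)=\bar u^1(r,x_1,\gamma)$. The chain rule and \eqref{narrow} give
\[
\p_rf+b\,\p_1f-\kappa\p_1^2f=G:=\Big(k_\nu*\p_1^2w-\kappa\mathcal E-\cC_\nu-\frac{\cC_S\,\p_2w}{1-\p_2\bar\theta}\Big)\Big|_{x_2=\gamma}.
\]
By \eqref{lip}, \eqref{narrow}, \eqref{E} and Lemma \ref{Lcom},
\begin{equation}\label{G}
(1+r)|G(r)|_{\tau_r}\le C\delta W_\nu+C_\delta Aa_0^*,\qquad
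\|\p_1b(r)\|_\infty\le\frac{CA}{\tau_r^2},\qquad\|\p_1f(r)\|_\infty\le\frac{Ca_0}{\tau_r}.
\end{equation}

\paragraph{Recovering $w$ from its restrictions.}
Fix $t\le T$ and write $\tau=\tau_t$. We claim that
\begin{equation}\label{back}
N_\tau(w(t))\le C\sup_zN_\tau(f(t))+CAa_0 .
\end{equation}
Call the right-hand side $\Lambda$. On each curve we have $\p_1w=\p_1f-\beta\p_2w$ and $\p_1^2w=\p_1^2f-\mathcal E$. Hence $\tau^n\|\p_1^nw\|_\infty\le\Lambda$ for $n\le2$. By Bernstein's inequality, $\tau^n\|\p_2\p_1^nw\|_\infty\le C\Lambda$ as well. Interpolation then bounds $\tau^n[\p_1^nw]_\tau$ for $n=0,1$.

For $n=2$ it suffices to consider increments with $|y_1|/\tau+|y_2|\le1$. Move from $x$ along its level curve to the point $x'$ with abscissa $x_1+y_1$, and then vertically to $x+y$. The first move changes $\tau^2\p_1^2w$ by at most $C\Lambda(|y_1|/\tau)^{1/2}$, by \eqref{E}. The second move has length at most $C(|y_1|/\tau+|y_2|)$, and is controlled by the bound on $\p_2\p_1^2w$. This proves \eqref{back}.

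\paragraph{The initial term.}
Define $t_1\in[0,t]$ by $1+t_1=\max(1,\eta\tau^2)$, and let
\[
I_0=N_\tau\big(e^{\kappa(t-t_1)\p_1^2}f(t_1)\big).
\]
If $t_1=0$, then $I_0\le CN_1(f(0))$. This is immediate for $t\le1$, and follows from heat smoothing for $t\ge1$. The bounds on $\beta$ and Bernstein's inequality then give $I_0\le C\|w(0)\|_\infty\le Cd_0$.

If $t_1>0$, then $\tau_{t_1}=\eta^{1/2}\tau$ and $t-t_1\ge\tau^2/2$. Let $\Gamma$ be the kernel of $e^{\kappa\tau^2\p_1^2/4}$, a Gaussian with $\ell\approx\tau$. Heat smoothing over the remaining time gives $I_0\le C\|\Gamma*f(t_1)\|_\infty$. The curve has slope at most $CA/\tau_{t_1}$. Replacing it by the horizontal line through the point of evaluation, we get
\[
\|\Gamma*f(t_1)\|_\infty\le\|\Gamma*_1w(t_1)\|_\infty+C\eta^{-1/2}Aa_0\le C\|\Gamma*_1\Delta_0\theta(t_1)\|_\infty+C\eta^{-1/2}Aa_0 .
\]
By Lemma \ref{Lav}, in both cases
\begin{equation}\label{I0}
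I_0\le Cd_0^*+C\eta^{1/2}a_0^*+C_\delta Aa_0^* .
\end{equation}

\paragraph{Collection of the estimates.}
Insert \eqref{G} and \eqref{I0} into Lemma \ref{Lheat}, use \eqref{back}, and take the supremum over $t$. Since $\eta=\delta^6$, the result is
\[
W_\nu\le Cd_0^*+C\delta^3a_0^*+C\delta\log(1/\delta)\,W_\nu+C_\delta Aa_0^* .
\]
For small $\delta$ the third term is absorbed on the left. Summing over $\nu$, we obtain
\[
a_0\le C\delta^{-2}d_0^*+C\delta\,a_0^*+C_\delta Aa_0^* .
\]
Fix $\delta$, and then $\ep_0$, so that the last two terms total at most $a_0^*/24$. By scaling,
\[
a_j\le C_0d_j^*+\tfrac1{24}a_j^*\qquad\text{for all }j,
\]
with $C_0$ absolute. Multiply by $2^{-|j-i|/4}$ and sum over $j$. Since
\[
\sum_j2^{-|j-i|/4}2^{-|j-k|/2}\le12\cdot2^{-|k-i|/4}
\]
and $A<\infty$, we arrive at $a_i\le\sum_j2^{-|j-i|/4}a_j\le24C_0\widetilde d_i$.
\end{proof}

\begin{Corollary}\label{Cor}
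There is an absolute constant $\ep_1>0$ such that every $\theta_0\in H^\infty$ with $\|\theta_0\|_{\B}\le\ep_1$ has a global smooth solution. For every $T$, it satisfies $a_j\le C\widetilde d_j$ and $A(T)\le C\|\theta_0\|_{\B}\le\ep_0$.
\end{Corollary}

\begin{proof}
We have $A(0)\le C\ep_1$. As long as $A(T)\le\ep_0$, Proposition \ref{P} gives $A(T)\le C\|\theta_0\|_{\B}\le\ep_0/2$. By continuity, this holds on the whole interval of existence. That interval is $[0,\infty)$ by \eqref{lip}.
\end{proof}

\section{Energy lemma and decay of $\Theta$}

In this section $\theta$ is one of the solutions of Corollary \ref{Cor}, and $a_j$, $A$ are taken over $[0,\infty)$. We write $y_j=\|\Delta_j\theta\|_2$ and $z_j=\|\cR_1\Delta_j\theta\|_2$.

\subsection{Energy lemma}

\begin{Lemma}\label{Len}
Let $\omega_j>0$ satisfy $2\le\omega_{j+1}/\omega_j\le2^\sigma$. Put $Y^2=\sum_j\omega_j^2y_j^2$ and $Z^2=\sum_j\omega_j^2z_j^2$. Then
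\begin{equation}\label{en}
\frac12\frac d{dt}Y^2+Z^2\le C_\sigma\Theta(t)\Big(\frac{Y^2}{1+t}+Z^2\Big).
\end{equation}
\end{Lemma}

\begin{proof}
We start from $\frac12\frac d{dt}y_j^2+z_j^2=-\langle\Delta_j(u\cdot\nabla\theta),\Delta_j\theta\rangle$. Let $v=\sum_{k\le j-4}\Delta_ku$, $\theta_{(k)}=\sum_{l\le k+6}\Delta_l\theta$ and $\tau=\tau_t$. Then
\[
\Delta_j(u\cdot\nabla\theta)=v\cdot\nabla\Delta_j\theta+\sum_{|k-j|\le2}[\Delta_j,v\cdot\nabla]\Delta_k\theta+\sum_{k\ge j-3}\Delta_j(\Delta_ku\cdot\nabla\theta_{(k)}).
\]
The first term is orthogonal to $\Delta_j\theta$. By \eqref{lip}, each commutator has $L^2$ norm at most
\[
C2^{-j}\sum_{i=1}^2\|\nabla v^i\|_\infty\|\p_i\Delta_k\theta\|_2\le C\Theta\,(\tau^{-1}z_k+\tau^{-2}y_k).
\]
In the last sum, $\|\Delta_ku^1\,\p_1\theta_{(k)}\|_2\le C\Theta\tau^{-1}z_k$. For the vertical part, write $\Delta_ku^2=\p_1\psi_k$, where $\psi_k=\p_1(-\Delta)^{-1}\Delta_k\theta$ satisfies $\|\psi_k\|_2\le C2^{-k}z_k$. Then
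\[
\Delta_ku^2\,\p_2\theta_{(k)}=\p_1(\psi_k\,\p_2\theta_{(k)})-\psi_k\,\p_2\p_1\theta_{(k)} .
\]
After an integration by parts, the first piece contributes at most $C\Theta z_kz_j$. By Bernstein's inequality, the second contributes at most $C\Theta\tau^{-1}z_ky_j$. Altogether,
\[
\frac12\frac d{dt}y_j^2+z_j^2\le C\Theta\sum_{k\ge j-3}\big(\tau^{-2}y_ky_j+\tau^{-1}z_ky_j+z_kz_j\big).
\]
Multiply by $\omega_j^2$ and sum over $j$. Since $\omega_j\le C_\sigma2^{j-k}\omega_k$ for $k\ge j-3$, the inequalities of Young and Cauchy--Schwarz give \eqref{en}.
\end{proof}

\subsection{Decay of $\Theta$}

\begin{Lemma}\label{Ldec}
For all $j$, $t$ and $R\ge1$,
\begin{equation}\label{interp}
\Theta_j(t)\le CR^{5/2}\tau_t^{-1/2}4^jy_j(t)+CR^{-1/2}a_j .
\end{equation}
Moreover, if $\ep_1$ is small enough and $M=\|\theta_0\|_{\dot B^2_{2,1}}$, then $\Theta(t)\le CM\tau_t^{-1/24}$.
\end{Lemma}

\begin{proof}
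Let $\Pi$ be a smooth cutoff to $|\xi_1|\le\lambda:=2^jR/\tau_t$. Bernstein's inequality and \eqref{basic} give
\[
\|\Pi\p_1^n\Delta_j\theta\|_\infty\le C\lambda^n(\lambda2^j)^{1/2}y_j,\qquad
\|(1-\Pi)\p_1^n\Delta_j\theta\|_\infty\le C(\lambda\tau_t)^{-1/2}\tau_t^{-n}2^{(n-1/2)j}a_j .
\]
This proves \eqref{interp}.

Now apply Lemma \ref{Len} with $\omega_j=4^j2^{-|j-i|/2}$ and $\sigma=3$. For small $\ep_1$ we have $C_3\Theta\le\frac18$, and hence $Y(t)\le\tau_t^{1/4}Y(0)$. In particular,
\[
4^iy_i(t)\le\tau_t^{1/4}\sum_j2^{-|j-i|/2}4^jy_j(0).
\]
Summing over $i$ gives $\sum_i4^iy_i(t)\le C\tau_t^{1/4}M$. We also have $A\le C\|\theta_0\|_{\B}\le CM$. It remains to sum \eqref{interp} over $j$, with $R=\tau_t^{1/12}$.
\end{proof}

Lemma \ref{Ldec} shows that $\int_0^\infty\Theta(t)(1+t)^{-1}dt\le CM$, and that $C_\sigma\Theta(t)\le\frac12$ after a time $T_0(\sigma,M)$. Before that time we use $Z\le Y$ on the right of \eqref{en}. Gronwall's inequality then yields
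\begin{equation}\label{unif}
\sup_{t\ge0}Y(t)^2+\int_0^\infty Z^2\,dt\le K(\sigma,M)\,Y(0)^2
\end{equation}
for all weights allowed in Lemma \ref{Len}, with $K$ nondecreasing in $M$.

\section{Proofs of the main theorems}

We take for $\ep_*$ a sufficiently small multiple of $\ep_1$.

\subsection{Proof of Theorem \ref{T1}}

\paragraph{Existence.}
Choose a real Schwartz function $\phi$ with $\phi(0)=1$ and spectrum in the unit ball. Set
\[
\theta_0^n(x)=\phi(4^{-n-1}x)\sum_{|j|\le n}\Delta_j\theta_0(x).
\]
These are Schwartz functions, and $\nabla\theta_0^n\to\nabla\theta_0$ locally uniformly. By the location of the spectra,
\[
2^j\|\Delta_j\theta_0^n\|_\infty\le C\sum_{|k-j|\le3}d_k .
\]
Corollary \ref{Cor} provides global solutions $\theta^n$ with $\Theta_j^n(t)\le C\widetilde d_j$. Let $X^n$ be the trajectory starting at the origin, and define
\[
\widetilde\theta^n(t,x)=\theta^n(t,x+X^n(t))-\theta^n(t,X^n(t))+\theta_0(0).
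\]
Then $\widetilde\theta^n$ solves \eqref{eq} with the velocity $\widetilde u^n$ given by \eqref{frame}, and it has the same quantities $\Theta_j^n$. Moreover $\widetilde\theta^n(t,0)=\theta_0(0)$, $|\nabla\widetilde\theta^n|\le C$ and $|\p_t\widetilde\theta^n|\le C|x|$. A subsequence therefore converges locally uniformly to a function $\theta$ with $\theta(0)=\theta_0$.

By dominated convergence, $\Delta_j\widetilde\theta^n$ and $\Delta_j\cT\widetilde\theta^n$ converge locally uniformly, together with all their spatial derivatives. Thus $\Theta_j(t)\le C\widetilde d_j$. Because $\sum_j\widetilde d_j<\infty$, the dyadic series for $\nabla\widetilde\theta^n$ and $\widetilde u^n$ converge locally uniformly, and uniformly in $n$. Their limits are $\nabla\theta=\sum_j\nabla\Delta_j\theta$ and the field \eqref{frame}. Hence $\theta$ is a $C^1$ solution, and \eqref{main} follows as in \eqref{lip}.

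\paragraph{Uniqueness.}
Let $\theta,\theta'$ be two solutions on $[0,T]$ with the same datum. Constants may now depend on $T$ and on the bounds for $\theta,\theta'$ in $\B$. The differences $\vartheta=\theta-\theta'$ and $v=u-u'$ satisfy
\[
(\p_t+u\cdot\nabla)\vartheta=v^2-v\cdot\nabla\theta' .
\]
For $j\le0$, let
\[
\|f\|_{(j)}=\sup_x\frac{|f(x)|}{2^{-j}+|x|}\le\|f\|_{(0)} .
\]
Convolution with $4^kK(2^k\cdot)$, for a fixed Schwartz function $K$ and $k\ge j-5$, is uniformly bounded for this norm. So is composition with the flow of $u$, because $|u|\le C|x|$. Put
\[
D=\|\vartheta\|_{(0)},\qquad e_j=\|\Delta_j\vartheta\|_{(j)},\qquad \mathcal Z=D+\sum_{j\le0}e_j .
\]
Then $\mathcal Z$ is bounded on $[0,T]$. In the series \eqref{frame} for $v$, a term with $j\le0$ is at most $Ce_j|x|$. A term with $j>0$ is at most $C(1+|x|)\min(D,2^{-j})$. Hence
\[
\|v\|_{(0)}\le C\mathcal Z\log(e+1/\mathcal Z),\qquad D(t)\le C\int_0^t\|v\|_{(0)}\,dr .
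\]

For $j\le0$ we use the equation
\[
(\p_t+u\cdot\nabla)\Delta_j\vartheta=\Delta_jv^2-[\Delta_j,u\cdot\nabla]\vartheta-\Delta_j(v\cdot\nabla\theta').
\]
Split each of $u$ and $\theta'$ into the sum of its blocks with $k\ge j-3$ and a remainder. The high parts are bounded in $L^\infty$ by $2^{-j}\lambda_j(t)$, where $\sum_j\lambda_j(t)\le C$. Writing the products in divergence form, we see that they contribute at most $C\lambda_j(D+\|v\|_{(0)})$ to the $\|\cdot\|_{(j)}$ norm of the right-hand side.

The remainders have bounded gradients and spectrum in $\{|\xi|\le2^{j-3}\}$. They interact only with $\Delta_k\vartheta$ and $\Delta_kv=\Delta_k\cT\vartheta$ for $|k-j|\le2$. Together with $\Delta_jv^2$, they contribute at most $C\sum_{|k-j|\le2}\|\Delta_k\vartheta\|_{(j)}$. Each term of this sum is at most $Ce_k$ if $k\le0$, and at most $CD$ otherwise.

Integrating along trajectories and summing over $j\le0$, we obtain
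\[
\mathcal Z(t)\le C\int_0^t\mathcal Z\log(e+1/\mathcal Z)\,dr .
\]
Osgood's lemma gives $\mathcal Z=0$.\qed

\subsection{Proof of Theorem \ref{T2}}

Let $\theta^n$ be the global smooth solution with datum $\sum_{j\le n}\Delta_j\theta_0$. Any two solutions in $C([0,T];L^2\cap\B)$ satisfy
\[
\frac d{dt}\|\theta-\theta'\|_2^2\le2\|\nabla\theta'\|_\infty\|\theta-\theta'\|_2^2 .
\]
This proves uniqueness. It also shows that $\theta^n$ converges in $C([0,T];L^2)$, for every $T$, to a solution $\theta$. Each dyadic block then converges uniformly with all its spatial derivatives. So the bounds $a_j\le C\widetilde d_j$, \eqref{main} and \eqref{interp} hold for $\theta$, as does
\begin{equation}\label{L2}
\|\theta(t)\|_2^2+2\int_0^t\|\cR_1\theta\|_2^2\,dr=\|\theta_0\|_2^2 .
\end{equation}
Since $\sum_ja_j<\infty$, the solution is continuous with values in $\B$. Taking $R=\tau_t^{1/10}$ in \eqref{interp} shows that $\Theta_j(t)\to0$ for each $j$. By dominated convergence, $\|\theta(t)\|_{\B}\le\Theta(t)\to0$.

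Suppose now that $\theta_0\in H^s$ with $s>2$. Apply \eqref{unif} to $\theta^n$ with $\omega_j=2^{js}$, and use Fatou's lemma. Together with \eqref{L2}, this gives \eqref{Hs}.

Next choose $\mu_j$ equal to $1$ for $j\le0$ and tending to infinity as $j\to\infty$, such that
\[
1\le\mu_{j+1}/\mu_j\le2,\qquad\sum_j\mu_j^24^{js}\|\Delta_j\theta_0\|_2^2<\infty .
\]
The same argument with $\omega_j=\mu_j2^{js}$ shows that
\begin{equation}\label{tail}
\lim_{J\to\infty}\ \sup_{t\ge0}\sum_{j\ge J}4^{js}\|\Delta_j\theta(t)\|_2^2=0 .
\end{equation}
Continuity in $L^2$ therefore implies $\theta\in C([0,\infty);H^s)$.

Finally, we use \cite[Proposition 3.1]{LL}. It states that a solution $\theta\in C([0,\infty);H^s)$ of \eqref{eq}, $s>2$, tends to zero in $L^2$ provided that
\[
\sup_t\|\p_2\theta\|_\infty<1,\qquad\sup_t\|\theta\|_{H^s}<\infty,\qquad\cR_1\theta\in L^2(0,\infty;L^2).
\]
We have verified all three conditions. By \eqref{tail}, the convergence holds in $H^s$.\qed

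\subsection{Proof of Theorem \ref{T3}}

The odd functions $\xi_1$, $\xi_2$ and $\xi_2e^{-\xi_1^2/|\xi|^2}$ are linearly independent on $\{\frac12<|\xi|<2\}$. Hence there is a real Schwartz function $g$, with spectrum in this annulus, such that
\[
\nabla g(0)=0,\qquad(\p_2e^{\cR_1^2}g)(0)=1 .
\]
For a small constant $\ep>0$, set
\[
\theta_0^n(x)=\frac\ep n\sum_{k=1}^n2^{-k}g(2^kx).
\]
We have $2^{j(1+2/p)}\|\Delta_j\theta_0^n\|_p\le C\ep/n$ for $0\le j\le n+1$, and the other blocks vanish. Thus $\|\theta_0^n\|_{\B}\le C\ep$, and $\theta_0^n\to0$ in each of the listed Besov spaces. Since $|\nabla g(x)|\le C\min(|x|,|x|^{-1})$, we also have $\|\theta_0^n\|_{W^{1,\infty}}\le C\ep/n$. By dilation invariance, $(\p_2e^{\cR_1^2}\theta_0^n)(0)=\ep$.

Let $\theta=\theta^n$ be the solution given by Corollary \ref{Cor}, so that $A\le C\ep$. Let $X$ be the trajectory starting at the origin, and put $M_r=\p_2\Delta_je^{(1-r)\cR_1^2}$ for $0\le r\le1$. Then
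\[
\frac d{dr}(M_r\theta)(r,X(r))=\big(u\cdot\nabla M_r\theta-M_r(u\cdot\nabla\theta)\big)(r,X(r)).
\]
For $j=0$, Lemma \ref{Lcom} and the bound $\|u-\bar u\|_\infty\le Ca_0^*$ show that the right-hand side is at most $CAa_0^*$ in absolute value. By scaling, it is at most $CAa_j^*$ for every $j$. Integrating over $[0,1]$ and summing over $j$, we find
\[
|\p_2\theta(1,X(1))-\ep|\le CA^2\le C\ep^2 .
\]
Fix $\ep$ so small that $C\ep\le\min(\ep_*,\frac12)$, and take $c_0=\ep/2$.\qed

\begin{thebibliography}{99}

\bibitem{BMN} S. A. Banihashemi, S. Mohammadkhani, H. Q. Nguyen, Sharp stability and instability of stratified steady states for the incompressible porous media equation, arXiv:2609.37397.

\bibitem{BCM} R. Bianchini, D. C\'ordoba, L. Mart\'inez-Zoroa, Non existence and strong ill-posedness in $H^2$ for the stable IPM equation, arXiv:2410.01297.

\bibitem{BCP} R. Bianchini, T. Crin-Barat, M. Paicu, Relaxation approximation and asymptotic stability of stratified solutions to the IPM equation, Arch. Ration. Mech. Anal. 248 (2024).

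\bibitem{BCSW} R. Bianchini, T. Crin-Barat, L.-Y. Shou, S. Wang, Sharp asymptotic stability of the IPM equation in $\R^2$ via isopycnal coordinates, arXiv:2611.06241.

\bibitem{BJPW} R. Bianchini, M. J. Jo, J. Park, S. Wang, Sharp asymptotic stability of the incompressible porous media equation, arXiv:2505.05165.

\bibitem{CCL} A. Castro, D. C\'ordoba, D. Lear, Global existence of quasi-stratified solutions for the confined IPM equation, Arch. Ration. Mech. Anal. 232 (2019).

\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi, E. Priola, Schauder estimates for drifted fractional operators in the supercritical case, arXiv:1902.02616.

\bibitem{CGO} D. C\'ordoba, F. Gancedo, R. Orive, Analytical behavior of two-dimensional incompressible flow in porous media, J. Math. Phys. 48 (2007).

\bibitem{E} T. M. Elgindi, On the asymptotic stability of stationary solutions of the inviscid incompressible porous medium equation, Arch. Ration. Mech. Anal. 225 (2017).

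\bibitem{EM} T. M. Elgindi, N. Masmoudi, $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics, Arch. Ration. Mech. Anal. 235 (2020).

\bibitem{HWZ} Z. Hao, M. Wu, X. Zhang, Schauder's estimate for nonlocal kinetic equations and its applications, arXiv:1903.09967.

\bibitem{JK} M. J. Jo, J. Kim, Quantitative asymptotic stability of the quasi-linearly stratified densities in the IPM equation with the sharp decay rates, J. Funct. Anal. 286 (2024).

\bibitem{KY} A. Kiselev, Y. Yao, Small scale formations in the incompressible porous media equation, arXiv:2102.05213.

\bibitem{LL} S. Li, Y. Li, Sharp asymptotic stability of the incompressible porous medium equation on the whole plane, arXiv:2611.14130.

\bibitem{P} J. Park, Stability analysis of the incompressible porous media equation and the Stokes transport system via energy structure, arXiv:2403.14187.

\bibitem{T} T. Tao, Global regularity of wave maps II. Small energy in two dimensions, Comm. Math. Phys. 224 (2001).

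\bibitem{XY} Y. Xie, H. Yu, Mild ill-posedness in $W^{1,\infty}$ for the incompressible porous media equation, arXiv:2410.23727.

\end{thebibliography}

\end{document}
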